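\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\qedsymbol}{$\diamond$}

\begin{document}

\title[A short proof of Moebius rigidity]{A short proof of local and infinitesimal Moebius rigidity in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,g_0)$ be complete and simply connected, with sectional curvatures at most $-1$. Biswas proved two rigidity theorems, one infinitesimal and one local, for compactly supported changes of $g_0$ which keep the curvature bound and the cross-ratio at infinity.

We give short proofs of both from the triangle inequality, the finite-dimensional implicit function theorem and one integral identity, which we derive. The isometry is found pointwise, by averaging over tangent spheres, and no elliptic theory is needed. In the local theorem the argument dispenses with the hypothesis of equal volumes, and requires closeness in $C^2$ rather than $C^{2,\alpha}$.
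\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A negatively curved metric is often determined by the lengths of a suitable family of its geodesics. For closed surfaces and closed geodesics, the infinitesimal form of this principle is due to Guillemin and Kazhdan \cite{GK}. For geodesics joining boundary points of a compact manifold with convex boundary, global rigidity was proved in dimension two by Otal \cite{Ot} and Croke \cite{Cr}, and local rigidity in all dimensions by Croke, Dairbekov and Sharafutdinov \cite{CDS}.

Biswas \cite{B16} studied the case where the boundary lies at infinity. Throughout, $(X,g_0)$ is a complete simply connected Riemannian manifold of dimension $n\ge2$ with sectional curvatures at most $-1$, and all metrics are smooth. Given a compact set $K\subset X$, let $\mathcal M_K$ be the set of metrics which equal $g_0$ outside $K$ and have sectional curvatures at most $-1$. For $g\in\mathcal M_K$ the identity of $X$ is bi-Lipschitz, so it induces a homeomorphism $\hat{id}_{g_0,g}:\partial_{g_0}X\to\partial_gX$ of the boundaries at infinity. This map is called \emph{Moebius} if it preserves cross-ratios. Our purpose is to give simpler proofs of the two main theorems of \cite{B16}. The first is infinitesimal rigidity.

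\begin{theorem}\label{inf}
Let $(g_t)_{0\le t\le1}$ be a family in $\mathcal M_K$ starting at $g_0$, with $g_t(x)$ smooth in $(t,x)$. Suppose that $\hat{id}_{g_0,g_t}$ is Moebius for every $t$. Then $f_t^*g_t=g_0$ for a smooth family of diffeomorphisms $f_t$ of $X$, all equal to the identity outside one compact set.
\end{theorem}

The proof in \cite{B16} goes through a variation formula for the integrated Schwarzian of the boundary map, and then quotes the description of the kernel of the ray transform from \cite{Sh}. We show instead, by the triangle inequality, that the Moebius condition forces distances between points outside a ball to be unchanged. After this there are no limits at infinity and no boundary terms. The only other ingredient is an estimate for functions on the unit tangent bundle which are \emph{balanced}, that is, orthogonal to the linear functions on every fibre. It follows in a few lines from the Pestov identity.

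The second theorem is local rigidity.

\begin{theorem}\label{loc}
For every compact $K\subset X$ there is $\epsilon>0$ with the following property. If $g\in\mathcal M_K$, $\|g-g_0\|_{C^2}<\epsilon$ and $\hat{id}_{g_0,g}$ is Moebius, then $g$ is isometric to $g_0$.
\end{theorem}

This contains Theorem 1.2 of \cite{B16}, which also assumes that $g-g_0$ is small in $C^{2,\alpha}$ and that $K$ has the same volume for both metrics. The proof there follows \cite{CDS}. It makes $g$ solenoidal by solving a nonlinear elliptic boundary value problem, and then uses a Pestov estimate with boundary term, a bound for that term when the ray transform is nonnegative, and a second order volume inequality. We do not estimate the ray transform of $g-g_0$ at all. We move each point of $X$, by solving $n$ equations in $n$ unknowns, so that the difference of the two distance functions becomes balanced. The eikonal equation and the estimate used for Theorem \ref{inf} then show that this difference is zero.

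Several of the ideas have a history. The Pestov identity is from \cite{PS,Sh}. Discarding low spherical harmonics before using such an identity goes back to \cite{GK}, and is done in all dimensions by Paternain, Salo and Uhlmann \cite{PSU}; the case $q=0$ of Proposition \ref{estimate} is a form of the known injectivity theorem for the ray transform. Mukhometov \cite{Mu} applied an energy identity to a difference of distance functions for conformal metrics, where no diffeomorphism has to be found. Our way of moving points is a variant of the barycenter map of Besson, Courtois and Gallot \cite{BCG} and of the projection of Burago and Ivanov \cite{BI}. The step that I have not found elsewhere is to use such a map as the gauge for the Pestov identity.

Results without a smallness assumption are available by longer routes. One can combine Proposition \ref{dist} below with \cite{Ot,Cr} when $n=2$, and with the microlocal theorem of Stefanov, Uhlmann and Vasy \cite{SUV} when $n\ge3$. The preprint \cite{B18} states a global theorem under an additional lower curvature bound, building on the theory of circumcenter extensions. None of these results is used here.

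Section 2 turns the Moebius condition into an equality of distances, and Section 3 proves the estimate for balanced functions. These two sections suffice for Theorem \ref{inf}. Section 4 constructs the map needed for Theorem \ref{loc}, and Section 5 completes both proofs.

\section{Moebius maps and distances outside a ball}

Fix a closed $g_0$-ball $B\supset K$, with centre $o$ and radius $L$. Let $g\in\mathcal M_K$. Write $d_0,d_g$ for the two distance functions, and put $D=d_g-d_0$.

We use the following standard facts \cite{Bo,BH}. The identity extends to a homeomorphism between the two compactifications of $X$, by which we identify them, and $\partial X$ is a sphere of dimension $n-1$. For either distance $d$, the Gromov product
\[
(a|b)_o=\tfrac12\bigl(d(o,a)+d(o,b)-d(a,b)\bigr)
\]
has a limit $(\xi|\eta)_o\in[0,\infty]$ as $a,b$ tend to $\xi,\eta\in\partial X$, and this limit is infinite exactly when $\xi=\eta$. The cross-ratio of four distinct points for the visual metric $e^{-(\xi|\eta)_o}$ is given by
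\begin{equation}\label{cross}
2\log[\xi\,\xi'\,\eta\,\eta']=\lim\bigl(d(a,b)+d(a',b')-d(a,b')-d(a',b)\bigr),
\end{equation}
where $(a,a',b,b')\to(\xi,\xi',\eta,\eta')$.

\begin{lemma}\label{rays}
If a geodesic segment of either metric joins $x$ to $y$ and misses $B$, then $D(x,y)=0$. If a complete geodesic of either metric passes through $x\notin B$, then one of its two rays from $x$ misses $B$.
\end{lemma}

\begin{proof}
A geodesic missing $B$ is a geodesic of both metrics, with the same length, and all geodesics minimize. This gives the first assertion. For the second, take the $g_0$-geodesic with the given tangent at $x$. Since $B$ is $g_0$-convex, one of its rays from $x$ misses $B$. That ray is also a $g$-geodesic, so it is a ray of the given geodesic.
\end{proof}

\begin{prop}\label{dist}
If $\hat{id}_{g_0,g}$ is Moebius, then $d_g(x,y)=d_0(x,y)$ for all $x,y\notin B$.
\end{prop}

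\begin{proof}
We first show that
\begin{equation}\label{limit}
D(a,b)\to0\quad\text{as }a\to\xi,\ b\to\eta,\qquad\text{for distinct }\xi,\eta\in\partial X.
\end{equation}
(In the language of \cite{B16}, the integrated Schwarzian vanishes.) If $a,a'$ are close enough to the same boundary point, then $(a|a')_o>L$ for $d_0$. By the triangle inequality, $d_0(o,c)\ge(a|a')_o$ for every $c$ on the $g_0$-segment from $a$ to $a'$. So this segment misses $B$, and $D(a,a')=0$.

Choose six distinct boundary points, $\xi_1=\xi,\xi_2,\xi_3$ near $\xi$ and $\eta_1=\eta,\eta_2,\eta_3$ near $\eta$. Let $a_i\to\xi_i$ and $b_i\to\eta_i$. Eventually $D(a_i,a_j)=D(b_i,b_j)=0$. By \eqref{cross}, equality of the two cross-ratios $[\xi_i\,\eta_j\,\eta_i\,\xi_j]$ therefore says that
\[
D(a_i,b_i)+D(a_j,b_j)\to0\qquad(i\ne j).
\]
These three relations give $D(a_1,b_1)\to0$, which is \eqref{limit}.

Now let $x,y\notin B$. By Lemma \ref{rays} we may assume that the segments joining them for the two metrics both meet $B$. Extend the $g_0$-segment beyond $x$ to $a$ and beyond $y$ to $b$. The added pieces miss $B$ by Lemma \ref{rays}, so
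\[
d_g(a,b)\le d_0(a,x)+d_g(x,y)+d_0(y,b)=d_0(a,b)+D(x,y).
\]
Sending $a,b$ to infinity gives $D(x,y)\ge0$ by \eqref{limit}. The same argument for the $g$-segment, with the metrics exchanged, gives $D(x,y)\le0$.
\end{proof}

\section{An estimate for balanced functions}

In this section $X$ carries a single metric $\langle\cdot,\cdot\rangle$ with sectional curvatures at most $-1$. Let $S_x\subset T_xX$ be the unit sphere, with its invariant probability measure $d\sigma$. On the unit tangent bundle $SX$ we use the measure $d\sigma\,d\mathrm{vol}$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm.

Consider smooth functions and tensors $T(x,v)$ depending on $x\in X$ and $0\ne v\in T_xX$. The \emph{vertical derivative} $VT$ is the ordinary derivative in $v\in T_xX$. The \emph{horizontal derivative} $HT$ is the covariant derivative in $x$, with $v$ moved by parallel transport. For a function $u$ we regard $Hu$ and $Vu$ as vectors in $T_xX$, and write $V^\perp u$ for the component of $Vu$ orthogonal to $v$. Indices refer to an orthonormal basis $(e_i)$, and repeated indices are summed. The derivative along the geodesic flow is $G=v_iH_i$.

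The usual commutation rules \cite[Chapter 3]{Sh} are $H_iv_j=0$, $V_iv_j=\delta_{ij}$, and
\begin{equation}\label{comm}
H_iV_ju=V_jH_iu,\qquad (H_iH_j-H_jH_i)u=-\langle R(e_i,e_j)v,Vu\rangle .
\end{equation}
Here $\langle R(e,v)v,e\rangle$ is the sectional curvature for orthonormal $e,v$. Since parallel transport preserves $d\sigma$,
\begin{equation}\label{avg}
\nabla_i\int_{S_x}T\,d\sigma=\int_{S_x}H_iT\,d\sigma .
\end{equation}
By the divergence theorem on $X$, we may thus integrate $H$ and $G$ by parts on $SX$ when supports are compact. If $Z(x,v)\in T_xX$ is positively homogeneous of degree $k\ge1$ in $v$, the divergence theorem on the unit ball of $T_xX$ gives
\begin{equation}\label{vdiv}
\int_{S_x}V_iZ_i\,d\sigma=(n+k-1)\int_{S_x}\langle Z,v\rangle\,d\sigma .
\end{equation}

\begin{lemma}[Pestov identity]\label{pestov}
Let $u(x,v)$ be positively homogeneous of degree one in $v$, and zero for $x$ outside a compact set. Then
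\[
2(Hu,VGu)=\|Hu\|^2+(n+2)\|Gu\|^2-(R(Vu,v)v,Vu).
\]
\end{lemma}

\begin{proof}
The commutation rules give
\[
VGu=Hu+GVu,\qquad GHu=HGu+R(Vu,v)v .
\]
Take the product of the first equation with $Hu$, integrate $G$ by parts, and use the second:
\[
(Hu,VGu)=\|Hu\|^2-(HGu,Vu)-(R(Vu,v)v,Vu).
\]
Next integrate $H$ by parts, and use \eqref{comm} and then \eqref{vdiv} for $Z=(Gu)Hu$, which has degree three:
\[
-(HGu,Vu)=(Gu,V_iH_iu)=(n+2)\|Gu\|^2-(VGu,Hu).
\]
Substituting this in the previous equation proves the lemma.
\end{proof}

\begin{definition}
A function $u$ is \emph{balanced} if $\int_{S_x}u(x,v)\,v\,d\sigma=0$ for every $x\in X$.
\end{definition}

\begin{prop}\label{estimate}
Let $u$ be as in Lemma \ref{pestov} and balanced. Suppose that $Gu=\langle A(x)v,v\rangle+q(x,v)$, where $A$ is a compactly supported field of symmetric endomorphisms of $TX$. Then
\[
\|Hu\|^2+\|V^\perp u\|^2\le4\|Vq\|^2 .
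\]
In particular, if $q=0$ then $Hu=0$, and hence $Gu=0$.
\end{prop}

\begin{proof}
We have $VGu=2Av+Vq$. Differentiating the balancing condition by \eqref{avg} gives $\int_{S_x}v_jH_iu\,d\sigma=0$ for all $i,j$, so $(Hu,Av)=0$. The curvature bound gives $-\langle R(Vu,v)v,Vu\rangle\ge|V^\perp u|^2$ on $SX$. Writing $N^2=\|Hu\|^2+\|V^\perp u\|^2$, we obtain from Lemma \ref{pestov}
\[
N^2\le2(Hu,Vq)\le2N\|Vq\|.\qedhere
\]
\end{proof}

To produce balanced functions we will use the elementary formula
\begin{equation}\label{moment}
n\int_{S_x}\langle e,v\rangle\,v\,d\sigma=e\qquad(e\in T_xX).
\end{equation}

\section{Balancing the difference of the distance functions}

Here all geometric notation refers to $g_0$ unless $g$ is indicated. Limits are taken as $\|g-g_0\|_{C^2}\to0$ with $g\in\mathcal M_K$.

Note first that
\begin{equation}\label{conv}
d_g\to d_0\quad\text{in $C^2$ on compact subsets of }\{(x,y):x\ne y\}.
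\end{equation}
Indeed, the Christoffel symbols converge in $C^1$. So the diffeomorphisms $(x,v)\mapsto(x,\exp^g_xv)$ from $TX$ to $X\times X$ converge locally in $C^1$, and so do their inverses. The $g$-gradient of $d_g(\cdot,y)$ at $x$ is the $g$-unit vector opposite to $(\exp_x^g)^{-1}y$. Thus it also converges locally in $C^1$ off the diagonal, and \eqref{conv} follows by symmetry in $x,y$.

Let $M$ be the closed ball of radius $L+1$ about $o$, and $\Sigma$ the sphere of radius $L+2$. For $x\in M$ and $0\ne v\in T_xX$, let $z(x,v)$ be the point where the ray from $x$ in direction $-v$ meets $\Sigma$. By convexity of $d_0(o,\cdot)$ the intersection is unique and transverse, so $z(x,v)$ is smooth. For $z\in\Sigma$ let $\nu_z=\grad d_0(z,\cdot)$, a unit vector field on $M$. Then
\begin{equation}\label{param}
z=z(x,v)\iff v=\nu_z(x)\qquad(z\in\Sigma,\ v\in S_x).
\end{equation}

\begin{lemma}\label{gauge}
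Suppose that $g\in\mathcal M_K$ is sufficiently $C^2$-close to $g_0$, and that $d_g=d_0$ on pairs of points outside $B$. Then there is a smooth map $F:X\to X$, equal to the identity outside $B$, such that
\[
\int_{S_x}\bigl[d_g(z(x,v),F(x))-d_0(z(x,v),x)\bigr]\,v\,d\sigma=0\qquad(x\in M).
\]
Moreover $F\to id$ in $C^1$ as $g\to g_0$ in $C^2$.
\end{lemma}

\begin{proof}
Identify $X$ and its tangent spaces with $\mathbb R^n$ by normal coordinates at $o$. Norms in this proof are Euclidean. For $x\in M$ and $|y-x|\le1/2$ put
\[
\Phi_g(x,y)=n\int_{S_x}\bigl[d_g(z(x,v),y)-d_0(z(x,v),x)\bigr]\,v\,d\sigma\in\mathbb R^n.
\]
Since $y$ stays away from $\Sigma$, this map is smooth, and $\Phi_g\to\Phi_{g_0}$ in $C^1$ by \eqref{conv}. Clearly $\Phi_{g_0}(x,x)=0$. By \eqref{param} and \eqref{moment} we have $\partial_y\Phi_{g_0}(x,x)=I$, and hence $\partial_x\Phi_{g_0}(x,x)=-I$.

We can therefore fix $r\in(0,1/2)$ such that, for all $g$ close to $g_0$,
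\[
|I-\partial_y\Phi_g(x,y)|\le\tfrac12,\qquad|\Phi_g(x,x)|<\tfrac r2\qquad(x\in M,\ |y-x|\le r).
\]
Then $y\mapsto y-\Phi_g(x,y)$ is a contraction of the ball $|y-x|\le r$ into itself. Let $F(x)$ be its unique fixed point. It satisfies
\[
\Phi_g(x,F(x))=0,\qquad |F(x)-x|\le2|\Phi_g(x,x)|<r .
\]
In particular $F\to id$ uniformly. By the implicit function theorem $F$ is smooth, and $dF=-(\partial_y\Phi_g)^{-1}\partial_x\Phi_g\to I$ uniformly. For $x\in M\setminus B$ the hypothesis gives $\Phi_g(x,x)=0$, so $F(x)=x$. We extend $F$ by the identity outside $M$.
\end{proof}

\section{Proofs of theorems}

\subsection{Infinitesimal rigidity}

\begin{proof}[Proof of Theorem \ref{inf}]
Write $\dot g_t=\partial_tg_t$. Let $0<t<1$, and let $\gamma$ be a $g_t$-geodesic segment with endpoints $x,y\notin B$. By Proposition \ref{dist}, for every $\tau\in[0,1]$,
\[
\operatorname{length}_{g_\tau}(\gamma)\ge d_{g_\tau}(x,y)=d_{g_t}(x,y)=\operatorname{length}_{g_t}(\gamma).
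\]
Differentiating at $\tau=t$ shows that $\dot g_t(\gamma',\gamma')$ has integral zero along $\gamma$. Taking long segments, we get the same for every complete $g_t$-geodesic.

For $0\le t\le1$ and $0\ne v\in T_xX$, let $\gamma$ be the $g_t$-geodesic with $\gamma'(0)=v$, and put
\[
w_t(x,v)=\int_{-\infty}^0\dot g_t(\gamma'(s),\gamma'(s))\,ds .
\]
Geodesics minimize and the metrics $g_t$ are uniformly equivalent, so the integrand is supported in an interval which is locally bounded in $(t,x,v)$. Hence $w_t(x,v)$ is smooth in all variables. It is positively homogeneous of degree one in $v$. It vanishes for $x\notin B$: for $0<t<1$ the integrals over the two rays from $x$ add up to zero, and one of them is zero by Lemma \ref{rays}, while the cases $t=0,1$ follow by continuity.

Use the notation of Section 3 for the metric $g_t$, and set
\[
Y_t(x)=n\int_{S_x}w_t(x,v)\,v\,d\sigma,\qquad u=w_t-\langle Y_t,v\rangle .
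\]
The vector field $Y_t$ is smooth in $(t,x)$ and supported in $B$. By \eqref{moment} the function $u$ is balanced, and
\[
Gu=\dot g_t(v,v)-\langle\nabla_vY_t,v\rangle=\bigl(\dot g_t-\tfrac12\mathcal L_{Y_t}g_t\bigr)(v,v).
\]
Proposition \ref{estimate} with $q=0$ gives $\dot g_t=\frac12\mathcal L_{Y_t}g_t$. Let $f_t$ be the flow of the time-dependent field $-\frac12Y_t$, with $f_0=id$. It is the identity outside $B$, and $\partial_t(f_t^*g_t)=0$. Thus $f_t^*g_t=g_0$.
\end{proof}

\subsection{Local rigidity}

\begin{proof}[Proof of Theorem \ref{loc}]
We use Sections 3 and 4 with the metric $g_0$. Constants $C$ depend only on $g_0$ and $B$, and $o(1)$ denotes quantities tending uniformly to zero with $\|g-g_0\|_{C^2}$.

By Proposition \ref{dist}, Lemma \ref{gauge} applies when $\epsilon$ is small. Let $F$ be the map it provides. As $F$ is $C^1$-close to the identity, $F^*g$ is a Riemannian metric, and we can write
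\[
F^*g=\langle(I+h)^{-1}\,\cdot\,,\cdot\,\rangle
\]
with $h$ symmetric, supported in $B$, and $|h|=o(1)$. We will show that $h=0$.

For $z\in\Sigma$ and $x\in M$ define
\[
W(z,x)=d_g(z,F(x))-d_0(z,x),\qquad P(z,x)=\grad_xW(z,x),
\]
and transfer these to the tangent bundle by
\[
u(x,v)=|v|\,W(z(x,v),x),\qquad p(x,v)=|v|\,P(z(x,v),x).
\]
Both $u$ and $p$ are smooth and positively homogeneous of degree one in $v$. They vanish for $x\in M\setminus B$, and we extend them by zero. By the choice of $F$, the function $u$ is balanced.

Since $F$ does not depend on $z$, the quantities $P$ and $\partial_zP$ involve at most two derivatives of $d_g$ and one derivative of $F$. By \eqref{conv} and Lemma \ref{gauge} they are $o(1)$ on $\Sigma\times M$. The map $z(x,v)$ does not depend on $g$, so
\begin{equation}\label{small}
|p|+|Vp|=o(1)\quad\text{on }SX.
\end{equation}

By \eqref{param}, $W(z,x)=u(x,\nu_z(x))$. Differentiating in $x$ with $z$ fixed gives, at $v=\nu_z(x)$,
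\[
\langle p,e\rangle=\langle Hu,e\rangle+\langle Vu,\nabla_e\nu_z\rangle\qquad(e\in T_xX).
\]
Here $\nabla\nu_z$ is bounded on $\Sigma\times M$. Also $\nabla_e\nu_z\perp v$ and $\nabla_v\nu_z=0$, because $\nu_z$ is a unit field whose integral curves are geodesics. Consequently
\begin{equation}\label{chain}
\|p\|^2\le C\bigl(\|Hu\|^2+\|V^\perp u\|^2\bigr),\qquad Gu=\langle p,v\rangle .
\end{equation}

The function $x\mapsto d_g(z,F(x))$ has $g_0$-gradient $\nu_z+P$, and its differential has length one for $F^*g$. By homogeneity, this eikonal equation reads
\[
\langle(I+h)(v+p),v+p\rangle=|v|^2 .
\]
Expanding it and using \eqref{chain}, we find
\begin{equation}\label{eik}
Gu=\langle p,v\rangle=-\tfrac12\langle hv,v\rangle+q,\qquad q=-\langle hv,p\rangle-\tfrac12\langle(I+h)p,p\rangle .
\end{equation}

We draw two consequences. First, $|\langle hv,v\rangle|\le C|p|$ on $SX$. The $L^2(S_x)$ norm of $\langle hv,v\rangle$ is a norm on the finite-dimensional space of symmetric endomorphisms, so $\|h\|\le C\|p\|$. Second, $h$ does not depend on $v$, so by \eqref{small} we have on $SX$
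\[
|Vq|\le|h|\bigl(|p|+|Vp|\bigr)+(1+|h|)\,|p|\,|Vp|\le o(1)\bigl(|h|+|p|\bigr).
\]
Now apply Proposition \ref{estimate} to \eqref{eik}, with $A=-h/2$. Together with \eqref{chain} and these two bounds, it yields
\[
\|p\|\le C\|Vq\|\le o(1)\bigl(\|h\|+\|p\|\bigr)\le o(1)\,\|p\| .
\]
For $\epsilon$ small enough this forces $p=0$, and hence $h=0$. Thus $F^*g=g_0$. A local isometry from a complete manifold to a connected one is a covering, and $X$ is simply connected, so $F:(X,g_0)\to(X,g)$ is an isometry.
\end{proof}

\end{document}
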